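\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Universality of deformed single ring theorems]{Universality of deformed single ring theorems and of non-Hermitian free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be independent diagonal matrices whose entries are i.i.d.\ with compactly supported H\"older laws on $\C$, and let $U$ be a \emph{deterministic} unitary matrix. We prove that the eigenvalue distributions of $A+UBU^*$ and $AUBU^*$ converge to the Brown measures of the sum and the product of two free operators as soon as $N^{-1}\sum_{i,j}|U_{ij}|^4\to0$. For the sum this condition is also necessary, under a nondegeneracy assumption which holds, for example, when $A$ is Hermitian and $B$ is skew-Hermitian. Under the same condition we prove the single ring theorem and its deformed version for i.i.d.\ diagonal data, with the Haar unitaries replaced by deterministic unitaries and random phases. No rate of delocalization and no mixing property of $U$ is required.
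\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Free limits without Haar invariance}
If $A$ and $B$ are large Hermitian matrices and $U$ is a Haar unitary, the eigenvalues of $A+UBU^*$ are governed by free convolution \cite{Voi}. This conclusion needs much less than Haar measure. Tulino, Caire, Shamai and Verd\'u \cite{TCSV} found that the Fourier matrix already makes independent i.i.d.\ diagonal matrices asymptotically free. Anderson and Farrell \cite{AF} and Kunisky \cite{Kun} treated other matrices with small entries.

For a non-normal model, free probability proposes the Brown measure \cite{Brown} of the limit operator as the limiting eigenvalue distribution; see \cite{JN,BSS} for its computation for sums. Asymptotic freeness does not justify this proposal, because the Brown measure is discontinuous in the $*$-moments. The basic positive result for Haar unitaries is the single ring theorem for $U\Sigma V^*$. It was predicted by Feinberg and Zee \cite{FZ}, proved by Guionnet, Krishnapur and Zeitouni \cite{GKZ}, and refined in \cite{RV,BD,BES}. The limit is the Brown measure of an $R$-diagonal operator $T$, computed by Haagerup and Larsen \cite{HL}. Ho and Zhong \cite{HZ} proved deformed single ring theorems for $A+U\Sigma V^*$, where the limit is the Brown measure of $a+T$ found in \cite{BZ}. More recently, convergence to the Brown measure was established for polynomials in Ginibre matrices \cite{CGH,Han1}, in GUE matrices \cite{CKMYZ}, and in Wigner and i.i.d.\ matrices with densities \cite{Han2}.

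Each of these proofs uses Haar invariance or independent entries. In particular, \cite{HZ} relies on the least singular value bound of Rudelson and Vershynin \cite{RV} and on approximate subordination, both of which come from the invariance of Haar measure. One would like to know what the single ring theorems really require of $U$, in the way that \cite{TV} settles what the circular law requires of the entries. The natural test is to freeze $U$ and keep only $O(N)$ random variables, on the diagonal. Ensembles of this kind are standard in the theory of quantum graphs \cite{Tan}. We show that the limit is unchanged for every $U$ whose entries are small on average.

\subsection{The models and the main results}
All matrices depend on $N$, and we suppress this from the notation. We call a sequence of $N\times N$ unitary matrices \emph{delocalized} if
\begin{equation}\label{eq:deloc}
\frac1N\sum_{i,j}|U_{ij}|^4\longrightarrow0,
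\end{equation}
and \emph{uniformly delocalized} if $\max_{i,j}|U_{ij}|\to0$, which implies \eqref{eq:deloc}. Fourier and Hadamard matrices are examples. So are banded unitaries whose entries tend to zero, however slowly the band grows.

A diagonal matrix \emph{has law $\nu$} if its diagonal entries are i.i.d.\ with law $\nu$. A \emph{phase matrix} is a diagonal matrix whose law is uniform on the unit circle. A compactly supported law $\nu$ on $\C$ is \emph{H\"older} if $\nu(\{|z-w|\le r\})\le Cr^{c}$ for some $C,c>0$ and all $w,r$. A bounded density on a line, a circle or the plane is enough. Limit operators belong to a tracial $W^*$-probability space $(\mathcal A,\tau)$. We write $\mu_y$ for the Brown measure of an operator $y$, and $\mu_Y$ for the empirical eigenvalue distribution of a matrix $Y$.

\begin{theorem}\label{thm:sum}
Let $A$ and $B$ be independent diagonal matrices with H\"older laws, and let $a,b$ be $*$-free normal operators with the same laws. Let $U$ be a sequence of deterministic unitary matrices.
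\begin{enumerate}
\item If $U$ is delocalized, then $\mu_{A+UBU^*}\to\mu_{a+b}$ and $\mu_{AUBU^*}\to\mu_{ab}$ weakly in probability.
\item Suppose that $\tau(a^2)\ne\tau(a)^2$ and $\tau(b^2)\ne\tau(b)^2$. If $\mu_{A+UBU^*}\to\mu_{a+b}$ weakly in probability, then $U$ is delocalized.
\end{enumerate}
\end{theorem}

The assumption in (2) holds whenever each law is carried by a line. Thus for real $A$ and $B$, the eigenvalues of $A+iUBU^*$ follow the free prediction \emph{if and only if} \eqref{eq:deloc} holds. By conditioning, part (1) also applies to random $U$ independent of $A,B$. The works cited above do not cover this model even for Haar distributed $U$.

The second theorem needs no continuity of the laws.

\begin{theorem}\label{thm:ring}
Let $A,\Sigma,\Theta_1,\Theta_2$ be independent diagonal matrices. Assume that $A$ has a compactly supported law $\nu_A$ on $\C$, that $\Sigma$ has a compactly supported law $\nu_\Sigma$ on $[0,\infty)$ with $\int|\log t|\,d\nu_\Sigma(t)<\infty$, and that $\Theta_1,\Theta_2$ are phase matrices. Let $a$ be normal with law $\nu_A$. Let $T$ be $R$-diagonal and $*$-free from $a$, with $|T|$ of law $\nu_\Sigma$. If $U$ and $V$ are deterministic and delocalized, then
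\[
\mu_{A+\Theta_1U\Sigma\Theta_2V^*}\to\mu_{a+T}\qquad\text{and}\qquad\mu_{\Sigma\Theta_1U}\to\mu_T
\]
weakly in probability.
\end{theorem}

\begin{remark}[Scope]
In \cite{HZ} the matrices $A$ and $\Sigma$ are deterministic and $A$ need not be normal, so Theorem \ref{thm:ring} does not contain the results of that paper. Some restriction is unavoidable once $U$ is frozen. In Section \ref{sec:ex} we show that Theorem \ref{thm:ring} fails for deterministic $\Sigma$, even when $\Sigma$ and $\Sigma^{-1}$ are bounded, and that it fails if the logarithmic moment is dropped. We do not treat laws with atoms in Theorem \ref{thm:sum}, and we obtain no rate of convergence.
\end{remark}

\begin{remark}[The method]
We do not estimate the least singular value. Instead we use diagonal similarities $X\mapsto e^hXe^{-h}$, which fix the determinant and move the singular values. These are the imaginary gauge transformations of Hatano and Nelson \cite{HN}; minimizing a log-determinant over them is also the idea behind the amoeba formula of \cite{WSW}. Section \ref{sec:small} shows that after the best similarity the small singular values are harmless. It combines a capacity inequality for stable polynomials, in the style of Gurvits \cite{Gur} and Anari and Oveis Gharan \cite{AO}, with a fractional moment bound in the style of \cite{AM,Min}.

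The best $h$ is random and may have entries of order $N$. The main work, in Section \ref{sec:det}, is to prove that it nevertheless gains nothing. Unitarity bounds the trace norm of the commutator of $h$ with the unitary matrix. Asymptotic freeness, in an operator norm form, then excludes a gain for each deterministic $h$. Finally, delocalization reduces all relevant $h$ to a family of entropy $o(N)$.

The closest earlier result in spirit is the theorem of Han and Song \cite{HS}, which gives the circular law for independent entries with any doubly stochastic variance profile of vanishing maximum. They also use an inequality of Gurvits, applied to the permanent that equals the second moment of the determinant. Our models have no such permanent formula.
\end{remark}

\section{Preliminaries and auxiliary results}

\subsection{The Brown measure}
The Fuglede--Kadison determinant is defined by $\log\Delta(y)=\int\log t\,d\mu_{|y|}(t)$. It is multiplicative. The Brown measure is characterized by $\log\Delta(y-z)=\int\log|w-z|\,d\mu_y(w)$, and it satisfies $\int w^m\,d\mu_y(w)=\tau(y^m)$; see \cite{Brown} and \cite[Chapter 11]{MS}. We use Girko's criterion in the following form.

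\begin{lemma}\label{lem:girko}
Let $Y$ be $N\times N$ random matrices with uniformly bounded norms. If $\frac1N\log|\det(Y-z)|\to\log\Delta(y-z)$ in probability for almost every $z\in\C$, then $\mu_Y\to\mu_y$ weakly in probability.
\end{lemma}
\begin{proof}
Logarithmic potentials of probability measures on a fixed disk are bounded in $L^2(K)$ for every compact $K$. Hence the convergence holds in $L^1$ with respect to the product of the probability measure and Lebesgue measure on $K$. Now integrate against the Laplacian of a test function.
\end{proof}

\subsection{A general random matrix model}
All our models reduce to the following one. Let $k\in\{1,2\}$ and $n=kN$, and split $[n]=\{1,\dots,n\}$ into $k$ \emph{classes} of $N$ indices. Let $W$ be a deterministic $n\times n$ unitary matrix. If $k=2$ we require that it interchange the classes, that is, $W=\left(\begin{smallmatrix}0&U\\V^*&0\end{smallmatrix}\right)$. Let $\zeta_i=(\alpha_i,\beta_i)\in\C^2$, $i\in[n]$, be independent, with a law that depends only on the class of $i$. Put
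\begin{equation}\label{eq:X}
X=\alpha W+\beta,\qquad\alpha=\diag(\alpha_i),\quad\beta=\diag(\beta_i).
\end{equation}
We assume that for some $M\ge1$ and $\varrho\in(0,1)$,
\begin{equation}\label{eq:A}
|\alpha_i|,|\beta_i|\le M,\qquad\E\log^-|\alpha_i|\le M,\qquad\sup_{w\in\C}\E|\beta_i+\alpha_iw|^{-\varrho}\le M,
\end{equation}
where $\log^\pm t=\max(0,\pm\log t)$. We also assume that one of the following holds.
\begin{itemize}
\item[(R)] For every real $t$, the pair $(e^{it}\alpha_i,\beta_i)$ has the same law as $(\alpha_i,\beta_i)$.
\item[(S)] $k=2$ and $U=V$, so that $W=W^*$.
\end{itemize}

Let $x\in M_k(\mathcal A)$ be the limit in $*$-distribution of $X$ in the Haar case. This means that $W$ is Haar distributed if $k=1$, that $U,V$ are independent Haar unitaries if $k=2$ in case (R), and that $U=V$ is a Haar unitary in case (S). By Voiculescu's theorem \cite{Voi}, \cite[Chapter 4]{MS}, one obtains $x$ by replacing the diagonal blocks with commuting normal operators, and the Haar matrices with free Haar unitaries that are $*$-free from them. The normalized trace on $M_k(\mathcal A)$ is again denoted by $\tau$.

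\begin{theorem}\label{thm:det}
If $W$ is delocalized, then $\log\Delta(x)$ is finite and $\frac1n\log|\det X|\to\log\Delta(x)$ in $L^1$.
\end{theorem}

Here and below, the dimension may tend to infinity along any sequence. The proof occupies the rest of this section and the next two.

\subsection{Asymptotic freeness in operator norm}
A \emph{letter} is a diagonal matrix whose $i$th entry is a bounded function of $\zeta_i$, the function depending only on the class of $i$. A letter is \emph{centered} if its expectation is zero, and \emph{constant} if it is deterministic. If $\gamma$ is a constant letter, then so are $W\gamma W^*$ and $W^*\gamma W$. The next lemma uses only the independence of the $\zeta_i$, so it remains true if further independent variables are attached to each index.

\begin{lemma}\label{lem:word}
Let $W$ be uniformly delocalized. If $m\ge1$, the letters $g_1,\dots,g_m$ are centered, and $B_j\in\{W,W^*\}$, then $\|\E[g_1B_1g_2\cdots B_{m-1}g_m]\|\to0$.
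\end{lemma}
\begin{proof}
Call this statement $(a_m)$. For $m\ge0$ and centered letters, let $(b_m)$ be the statement that
\[
Z=B_0g_1B_1\cdots g_mB_m\quad\text{satisfies}\quad\omega(Z):=\max_i\sum_j\E|Z_{ij}|^4\to0.
\]
Both $(a_1)$ and $(b_0)$ are clear, and we prove the others by a joint induction. Constants $C$ may depend on the word.

Write $Z_{<p}=B_0g_1\cdots B_{p-1}$ and $Z_{>p}=B_pg_{p+1}\cdots B_m$. Let $Z^l$ be obtained from $Z$ by replacing $\zeta_l$ with an independent copy. This changes each letter by a bounded multiple of $e_le_l^*$. Expanding, and sorting the terms by the first and the last changed letter, we get for every vector $v$
\begin{equation}\label{eq:diff}
|((Z-Z^l)v)_i|\le C\sum_{p\le r}|(Z_{<p})_{il}|\,|(Z_{>r}v)_l|.
\end{equation}
This also holds when $B_m$ is the identity.

\emph{The statements $(b_0),\dots,(b_{m-2})$ imply $(a_m)$.} Let $Z=B_1g_2\cdots B_{m-1}g_m$, and let $u,v$ be unit vectors. Since $g_1$ is centered and $Z^l$ is independent of $\zeta_l$,
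\[
u^*\E[g_1Z]v=\sum_l\bar u_l\,\E\big[(g_1)_{ll}\,((Z-Z^l)v)_l\big].
\]
Apply \eqref{eq:diff} with $i=l$, and then the Cauchy--Schwarz inequality, first to the expectation and then to the sum over $l$. The modulus is at most $C\sum_p\omega(Z_{<p})^{1/4}$, uniformly in $u,v$. Each $Z_{<p}$ has at most $m-2$ letters, so this tends to zero.

\emph{The statements $(a_m),(b_0),\dots,(b_{m-1})$ imply $(b_m)$.} First, $\sum_j|\E Z_{ij}|^4\le\|\E Z\|^4\to0$. Put $\xi=Z_{ij}-\E Z_{ij}$. Let $D$ be the sum over $l$ of the squares of the right side of \eqref{eq:diff} with $v=e_j$. The Efron--Stein inequality gives $\E|\xi|^2\le\E D$ and $\operatorname{Var}|\xi|^2\le4\E[|\xi|^2D]$. Hence $\E|\xi|^4\le C\,\E D^2$. The matrix $(|(Z_{>r})_{lj}|^2)_{l,j}$ has bounded row and column sums, so it has bounded operator norm. Summing over $j$, we obtain
\[
\sum_j\E|Z_{ij}-\E Z_{ij}|^4\le C\sum_{p\le r}\E\sum_j\Big(\sum_l|(Z_{<p})_{il}|^2|(Z_{>r})_{lj}|^2\Big)^2\le C\sum_p\omega(Z_{<p})\to0.\qedhere
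\]
\end{proof}

\begin{proposition}\label{prop:free}
Let $W$ be uniformly delocalized and let $f$ be continuous on $[0,\infty)$.
\begin{enumerate}
\item $\frac1n\E\Tr f(X^*X)\to\tau(f(x^*x))$.
\item For each $\varepsilon>0$ there are constant letters $\gamma_0,\gamma_1$ such that for all large $n$,
\[
\big\|\E[f(X^*X)X^*\alpha]-\gamma_0-\gamma_1W^*\big\|\le\varepsilon.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\|X\|\le2M$, we may assume that $f$ is a polynomial. In case (R) we may replace $\alpha$ by $\alpha\Theta$, where $\Theta$ is an independent phase matrix. In case (S) we put $\Theta=I$. Write $R=\Theta W$, so that $X=\alpha R+\beta$. Both matrices in the statement are sums of words
\[
g_0R^{\epsilon_1}g_1\cdots R^{\epsilon_m}g_m,\qquad\epsilon_j=\pm1,
\]
whose letters do not involve $\Theta$, except that in (2) there is a final factor $\Theta$.

Call a position $1\le j\le m-1$ \emph{critical} if $\epsilon_j\ne\epsilon_{j+1}$; in case (S), call all these positions critical. At a critical position, $R^{\epsilon_j}\gamma R^{\epsilon_{j+1}}$ is a constant letter whenever $\gamma$ is. Thus replacing $g_j$ by $\E g_j$ produces a shorter word. By induction on the length, we may assume that the letters at all critical positions are centered.

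Now substitute $R=\Theta W$ and absorb the phases into the letters. A letter at a critical position is unchanged. Any other inner letter is multiplied by $\Theta$ or $\Theta^*$, and so becomes centered. Split the two outer letters into constant and centered parts. By Lemma \ref{lem:word}, words with $m\ge2$ have expectation $o(1)$ in norm. A word $g_0'W^{\epsilon}g_1'$ has expectation $(\E g_0')W^\epsilon(\E g_1')+o(1)$. In case (R) this term vanishes for $\epsilon=1$, because then $g_0'=g_0\Theta$ is centered. In case (S) we have $W=W^*$.

Hence both expectations have the form $\gamma_0+\gamma_1W^*+o(1)$, where the values of $\gamma_0,\gamma_1$ depend only on $f$ and on the laws. This proves (2). It also shows that the limit in (1) exists and is the same for all uniformly delocalized $W$. Haar matrices are almost surely uniformly delocalized, so the limit is $\tau(f(x^*x))$.
\end{proof}

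\section{Small singular values after a diagonal similarity}\label{sec:small}

We identify $h\in\R^n$ with $\diag(h)$, and write $h(S)=\sum_{i\in S}h_i$. For $0<\eta\le1$ define
\[
W_h=e^hWe^{-h},\qquad X_h=e^hXe^{-h}=\alpha W_h+\beta,\qquad F_\eta(h)=\log\det(X_h^*X_h+\eta^2).
\]
For $S,S'\subset[n]$ of equal size, let $m_{S,S'}$ be the determinant of $X$ with the rows in $S$ and the columns in $S'$ removed. The empty determinant is $1$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:minors}
e^{F_\eta(h)}=\sum_{|S|=|S'|}\eta^{2|S|}\,|m_{S,S'}|^2\,e^{2h(S')-2h(S)}.
\end{equation}
It follows that $F_\eta$ is convex, and that for all $h,r\in\R^n$,
\begin{equation}\label{eq:lip}
|F_\eta(h+r)-F_\eta(h)|\le2\|r\|_1,\qquad F_\eta(h+r)\ge F_{\eta e^{-2K}}(h)\quad\text{if }\|r\|_\infty\le K.
\end{equation}

A real polynomial is \emph{stable} if it is identically zero, or has no zero with all variables in the open upper half-plane. We use two standard facts; see \cite{LS}, \cite[Theorem 5.6]{Bra} and \cite[Section 2.1]{AO}.
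\begin{itemize}
\item Stability is preserved by setting a variable equal to a real number, and by applying $1-\lambda\partial_i\partial_j$ with $\lambda\ge0$.
\item If $c_0+c_1z+c_2z'+c_3zz'$ is stable, then $c_1c_2\ge c_0c_3$.
\end{itemize}
The next lemma holds for every square matrix $X$. It is a variant of the inequality of \cite{AO}, and we include the short proof.

\begin{lemma}\label{lem:cap}
We have $\inf_he^{F_\eta(h)}\le(1+\eta)^n\sum_{S\subset[n]}\eta^{|S|}|m_{S,S}|^2$.
\end{lemma}
\begin{proof}
Let $\mathcal P_n$ be the set of multi-affine polynomials $P(y,z)=\sum_{S,S'\subset[n]}c_{S,S'}y^Sz^{S'}$ with nonnegative coefficients for which $P(y,-z)$ is stable. We claim that every $P\in\mathcal P_n$ satisfies
\begin{equation}\label{eq:cap}
\inf\{P(y,z):y_i,z_i>0,\ y_iz_i=\eta^2\text{ for all }i\}\le(1+\eta)^n\sum_S\eta^{|S|}c_{S,S}.
\end{equation}
This is trivial for $n=0$. In general write $P=P_0+P_1y_n+P_2z_n+P_3y_nz_n$. Apply $1-\eta\partial_{y_n}\partial_{z_n}$ to $P(y,-z)$ and set $y_n=z_n=0$. This shows that $P_0+\eta P_3\in\mathcal P_{n-1}$. If the other variables are given positive values, the two facts above yield $P_1P_2\le P_0P_3$. Hence
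\[
\inf_{y_nz_n=\eta^2}P=P_0+2\eta\sqrt{P_1P_2}+\eta^2P_3\le(1+\eta)(P_0+\eta P_3),
\]
and \eqref{eq:cap} follows by induction.

Now take
\[
P(y,z)=\det\begin{pmatrix}\diag(y)&X\\-X^*&\diag(z)\end{pmatrix}=\sum_{|S|=|S'|}|m_{S,S'}|^2y^Sz^{S'}.
\]
Up to sign, $P(y,-z)$ is the determinant of a Hermitian matrix plus $\diag(y,z)$, so it is stable. By \eqref{eq:minors}, $P(\eta e^{-2h},\eta e^{2h})=e^{F_\eta(h)}$.
\end{proof}

\begin{proposition}\label{prop:gauge}
Assume \eqref{eq:A}. Then $\E\log|\det X|\ge-\frac n\varrho\log M$, and
\[
\E\log|\det X|^2\ge\E\inf_hF_\eta(h)-n\Big(\eta+\frac{2M}\varrho\eta^{\varrho/2}\Big).
\]
\end{proposition}
\begin{proof}
Write $m_S=m_{S,S}$. Let $i\notin S$ and suppose that $m_{S\cup\{i\}}\neq0$. The Schur complement formula gives $m_S/m_{S\cup\{i\}}=\beta_i+\alpha_iw$, where $w$ depends only on the $\zeta_j$ with $j\notin S\cup\{i\}$. By \eqref{eq:A} and downward induction, all $m_S$ are almost surely nonzero.

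Let $S=\{i_1,\dots,i_p\}$. Write $m_S/m_\emptyset$ as a telescoping product of the inverses of such ratios, and integrate over $\zeta_{i_1},\dots,\zeta_{i_p}$ in this order. This gives
\[
\E|m_S/\det X|^\varrho\le M^{|S|}.
\]
The first assertion follows from the case $S=[n]$ and Jensen's inequality. Using Jensen's inequality and the subadditivity of $t^{\varrho/2}$, we also get
\[
\E\log\sum_S\eta^{|S|}\Big|\frac{m_S}{\det X}\Big|^2\le\frac2\varrho\log\sum_S(M\eta^{\varrho/2})^{|S|}\le\frac{2Mn}\varrho\,\eta^{\varrho/2}.
\]
Lemma \ref{lem:cap} completes the proof.
\end{proof}

\section{Convergence of the log-determinant}\label{sec:det}

Put $\ell=2\log\Delta(x)$. For uniformly delocalized $W$, Proposition \ref{prop:free} gives
\begin{equation}\label{eq:F0}
\frac1n\E F_\eta(0)\to\ell_\eta:=\tau(\log(x^*x+\eta^2)),
\end{equation}
and $\ell_\eta\downarrow\ell$ as $\eta\downarrow0$. Since $F_\eta(0)\ge\log|\det X|^2$, Proposition \ref{prop:gauge} shows that $\ell$ is finite. In particular $\mu_{|x|}(\{0\})=0$, and therefore
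\begin{equation}\label{eq:nokernel}
\pi(\eta):=\eta^2\tau\big((x^*x+\eta^2)^{-1}\big)\downarrow0\qquad\text{as }\eta\downarrow0.
\end{equation}

\subsection{The size of a similarity}
Let $s_1(\cdot)\ge\dots\ge s_n(\cdot)$ denote singular values and $\|\cdot\|_{S_1}$ the trace norm. Since $|\det W_h|=1$, we may define
\[
\Psi(h)=\sum_j|\log s_j(W_h)|=2\sum_j\log^+s_j(W_h)=2\max_{0\le p\le n}\log\|\Lambda^pW_h\|.
\]

\begin{lemma}\label{lem:Psi}
There is a constant $C_\eta\ge1$, depending only on $M$ and $\eta$, such that the following hold for all $h,r\in\R^n$.
\begin{enumerate}
\item $\Psi$ is convex and even, $\Psi(0)=0$, and $|\Psi(h+r)-\Psi(h)|\le2\|r\|_1$.
\item $\|[h,W]\|_{S_1}=\|h-WhW^*\|_{S_1}\le\Psi(h)$.
\item $-C_\eta n\le F_\eta(h)\le\Psi(h)+C_\eta n$, and $\Psi(h)\le F_\eta(h)+C_\eta n+2\sum_i\log^-|\alpha_i|$.
\item Replacing one pair $(\alpha_i,\beta_i)$ by a pair $(\alpha_i',\beta_i')$ with $|\alpha_i'|,|\beta_i'|\le M$ changes $F_\eta(h)$ by at most $C_\eta+2\log^-|\alpha_i|+2\log^-|\alpha_i'|$.
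\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\Lambda^pW_h=e^H(\Lambda^pW)e^{-H}$, where $H$ is diagonal with entries $h(S)$, $|S|=p$. The three lines theorem shows that the logarithm of its norm is convex in $h$. The Lipschitz bound follows from $|r(S)-r(S')|\le\|r\|_1$. Since $W$ is unitary, $W_{-h}=(W_h^*)^{-1}$, so $\Psi$ is even.

(2) The matrix $Z=h-WhW^*$ is Hermitian, and $W_{th}=(I+tZ+O(t^2))W$. Hence $\Psi(th)/t\to\|Z\|_{S_1}$ as $t\downarrow0$. By convexity this quotient is nondecreasing in $t$.

(3) The upper bound for $F_\eta$ follows from $s_j(X_h)\le Ms_j(W_h)+M$. In the other direction,
\[
F_\eta(h)\ge2\sum_j\log^+s_j(X_h)+2n\log\eta\qquad\text{and}\qquad s_j(\alpha W_h)\le s_j(X_h)+M.
\]
Finally, $\|\Lambda^pW_h\|\le\|\Lambda^p\alpha^{-1}\|\,\|\Lambda^p(\alpha W_h)\|$ gives
\[
\sum_j\log^+s_j(W_h)\le\sum_i\log^-|\alpha_i|+\sum_j\log^+s_j(\alpha W_h).
\]

(4) Only the $i$th row of $X_h$ depends on $\zeta_i$. Let $Y$ consist of the other rows, and put $G=(Y^*Y+\eta^2)^{-1/2}$. Then
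\[
F_\eta(h)=\log\det(Y^*Y+\eta^2)+\log(1+\|\alpha_iv+\beta_iv'\|^2),
\]
where $v=e_i^*W_hG$ and $v'=e_i^*G$ do not depend on $\zeta_i$, and $\|v'\|\le1/\eta$. By the triangle inequality, the last logarithm differs from $2\log^+\|v\|$ by at most $C_\eta/2+2\log^-|\alpha_i|$, once $C_\eta$ is large enough.
\end{proof}

\subsection{No gain from diagonal similarities}
In this subsection $W$ is uniformly delocalized. We begin with deterministic $h$.

\begin{lemma}\label{lem:mean}
Let $L\ge1$ and $0<\delta\le1$, and suppose that $\pi(\eta)<\delta/L$. Then for all large $n$, every deterministic $h$ with $\Psi(h)\le Ln$ satisfies $\E F_\eta(h)\ge(\ell-7\delta)n$.
\end{lemma}
\begin{proof}
By convexity $\E F_\eta(h)\ge\E F_\eta(0)+D(h)$, where
\[
D(h)=\frac d{dt}\E F_\eta(th)\Big|_{t=0}=2\operatorname{Re}\Tr\Big(\E\big[(X^*X+\eta^2)^{-1}X^*\alpha\big]\,[h,W]\Big).
\]
By \eqref{eq:F0} it suffices to show that $|D(h)|\le6\delta n$. Proposition \ref{prop:free} provides a matrix $\Gamma=\gamma_0+\gamma_1W^*$ such that, for large $n$ and all $h$,
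\begin{equation}\label{eq:D}
\big|D(h)-2\operatorname{Re}\Tr(h[W,\Gamma])\big|\le\frac{2\delta}L\|[h,W]\|_{S_1}.
\end{equation}
If $\Psi(h)\le Ln$, the right side is at most $2\delta n$ by Lemma \ref{lem:Psi}(2). If $k=1$, then $[W,\Gamma]=0$ and we are done.

Let $k=2$, and let $J$ be the diagonal matrix equal to $1$ on the first class and $-1$ on the second. The matrix $[W,\gamma_0]$ has zero diagonal, and $[W,\gamma_1W^*]=W\gamma_1W^*-\gamma_1$ is a multiple of $J$. Thus $2\operatorname{Re}\Tr(h[W,\Gamma])=\kappa\Tr(hJ)$ for a real number $\kappa$ that does not depend on $h$.

To bound $\kappa$, we test with $h=J$. In \eqref{eq:minors}, differentiation in the direction $J$ multiplies each term by a number of modulus at most $4|S|$, while $\frac\eta2\partial_\eta$ multiplies it by $|S|$. Therefore
\[
|D(J)|\le4\eta^2\,\E\Tr(X^*X+\eta^2)^{-1}\le4\delta n/L
\]
for large $n$. Since $\|[J,W]\|_{S_1}=2n$, \eqref{eq:D} now gives $|\kappa|\le8\delta/L$. On the other hand $W^*JW=-J$, so
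\[
|\Tr(hJ)|=\tfrac12|\Tr(J(h-WhW^*))|\le Ln/2.
\]
Hence $|D(h)|\le4\delta n+2\delta n$.
\end{proof}

\begin{lemma}\label{lem:net}
Let $L,\delta,\eta$ be as in Lemma \ref{lem:mean}. There is $\rho>0$ with the following property. Let $\mathcal V\subset\R^n$ be a deterministic union of at most $e^{\rho n}$ subspaces, each of dimension at most $\rho n$. Then, with probability tending to one,
\[
F_\eta(h)\ge(\ell-12\delta)n\qquad\text{for all }h\in\mathcal V\text{ with }\Psi(h)\le Ln.
\]
\end{lemma}
\begin{proof}
Choose $t\in(0,1)$ so small that
\[
\Xi=\sum_i\big(C_\eta+2\log^-|\alpha_i|\big)\mathbf 1_{|\alpha_i|<t}
\]
has mean at most $\delta n$. By the law of large numbers, $\Xi\le2\delta n$ with probability tending to one. Define $\widetilde F$ in the same way as $F_\eta$, after replacing $\zeta_i$ by $(1,0)$ whenever $|\alpha_i|<t$. By Lemma \ref{lem:Psi}(4), $|\widetilde F(h)-F_\eta(h)|\le\Xi$ for all $h$. By the same lemma, changing one $\zeta_i$ changes $\widetilde F(h)$ by at most $C_\eta+4\log(1/t)$, \emph{uniformly in $h$}. McDiarmid's inequality and Lemma \ref{lem:mean} give a constant $c>0$ such that, for large $n$ and each deterministic $h$ with $\Psi(h)\le Ln$,
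\[
\mathbb P\big(\widetilde F(h)<(\ell-9\delta)n\big)\le e^{-cn}.
\]
Consequently, on any deterministic set of at most $e^{cn/2}$ such points, we have $F_\eta\ge(\ell-11\delta)n$ with probability tending to one.

Let $\mathcal V_0$ be one of the subspaces. By Lemma \ref{lem:Psi}(1), the set $\mathcal C=\{h\in\mathcal V_0:\Psi(h)\le Ln\}$ is the unit ball of a seminorm on $\mathcal V_0$. Put $\theta=\delta/(2C_\eta+L)$. The usual volume argument, applied modulo the kernel of the seminorm, gives a set $\mathcal G\subset\mathcal C$ with
\[
|\mathcal G|\le(3/\theta)^{\rho n}\qquad\text{and}\qquad\mathcal C\subset\mathcal G+\theta\mathcal C.
\]
Write $h\in\mathcal C$ as $h'+\theta h''$ with $h'\in\mathcal G$ and $h''\in\mathcal C$. Then $h'/(1+\theta)$ is a convex combination of $h$ and $-h''$. By convexity and Lemma \ref{lem:Psi}(3),
\[
F_\eta(h)\ge(1+\theta)F_\eta\Big(\frac{h'}{1+\theta}\Big)-\theta F_\eta(-h'')\ge F_\eta\Big(\frac{h'}{1+\theta}\Big)-\delta n.
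\]
The points $h'/(1+\theta)$ are deterministic and lie in $\mathcal C$. Over all the subspaces there are at most $e^{cn/2}$ of them, provided that $\rho(1+\log(3/\theta))\le c/2$.
\end{proof}

\begin{proposition}\label{prop:nogain}
For every $\eta\in(0,1]$, $\liminf_n\frac1n\E\inf_hF_\eta(h)\ge\ell$.
\end{proposition}
\begin{proof}
Fix $0<\delta\le1$. Since $F_\eta\ge-C_\eta n$ always, it is enough to prove that $\inf_hF_\eta(h)\ge(\ell-16\delta)n$ with probability tending to one. We need only consider $h$ with $F_\eta(h)\le F_\eta(0)$. With probability tending to one, $\sum_i\log^-|\alpha_i|\le2Mn$. On this event Lemma \ref{lem:Psi}(3) shows that all such $h$ satisfy
\[
\Psi(h)\le Ln,\qquad L=2C_\eta+4M.
\]

\emph{Step 1: the subspaces.} Let $Q$ be the matrix with entries $Q_{ij}=|W_{ij}|^2$, and let $\varepsilon_n=\max|W_{ij}|$. Then $\Tr Q^*Q\le\varepsilon_n^2n$. Let $\Pi$ be the spectral projection of $Q^*Q$ for $(\varepsilon_n,\infty)$, and put $Q'=Q(I-\Pi)$. Then
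\[
\operatorname{rank}\Pi\le\varepsilon_nn\qquad\text{and}\qquad\|Q'\|\le\sqrt{\varepsilon_n}.
\]
For $E\subset[n]$, define the deterministic subspace
\[
\mathcal V_E=(I-Q')^{-1}\big(\operatorname{ran}(Q\Pi)+\R^E\big),\qquad\dim\mathcal V_E\le\varepsilon_nn+|E|.
\]

\emph{Step 2: the scales.} We define $K_0<K_1<\cdots$ and put $\eta_j=\eta e^{-2K_j}$. By \eqref{eq:nokernel} we can choose $K_0\ge1$ such that $\pi(\eta_0)<\delta/(5L)$. Given $K_j$, let $\rho_j$ be the constant of Lemma \ref{lem:net} for the parameters $5L,\delta,\eta_j$. Choose $K_{j+1}>K_j$ so large that $L/K_{j+1}\le\rho_j/2$, and that $[n]$ has at most $e^{\rho_jn}$ subsets of size at most $Ln/K_{j+1}$ for large $n$. We use only the indices $0\le j<\lceil L/\delta\rceil$. By Lemma \ref{lem:net}, with probability tending to one we have, for all these $j$,
\begin{equation}\label{eq:good}
F_{\eta_j}(h_0)\ge(\ell-12\delta)n\quad\text{whenever }h_0\in\mathcal V_E,\ |E|\le\frac{Ln}{K_{j+1}},\ \Psi(h_0)\le5Ln.
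\end{equation}

\emph{Step 3: decomposition of $h$.} Let $h$ be any vector with $\Psi(h)\le Ln$. The vector $r=h-Qh$ is the diagonal of $h-WhW^*$, so $\|r\|_1\le Ln$ by Lemma \ref{lem:Psi}(2). By the pigeonhole principle, there is $j<\lceil L/\delta\rceil$ such that the coordinates of $r$ with modulus in $(K_j,K_{j+1}]$ contribute at most $\delta n$ to $\|r\|_1$. Split $r=r_1+r_2+r_3$ according to whether the modulus of a coordinate lies in $[0,K_j]$, $(K_j,K_{j+1}]$ or $(K_{j+1},\infty)$. The support $E$ of $r_3$ has at most $Ln/K_{j+1}$ elements. From $h=Q'h+Q\Pi h+r$ we obtain
\[
h=h_0+r_1+r_2+e,
\]
where
\[
h_0=(I-Q')^{-1}(Q\Pi h+r_3)\in\mathcal V_E,\qquad e=Q'(I-Q')^{-1}(r_1+r_2).
\]
Since $\|r_1+r_2\|_2^2\le K_{j+1}Ln$, for large $n$ we have
\[
\|e\|_1\le\sqrt n\,\|e\|_2\le2\sqrt{\varepsilon_nK_{j+1}L}\;n\le\delta n.
\]
By Lemma \ref{lem:Psi}(1), $\Psi(h_0)\le Ln+2(L+\delta)n\le5Ln$. The two inequalities in \eqref{eq:lip}, followed by \eqref{eq:good}, now give
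\[
F_\eta(h)\ge F_\eta(h_0+r_1)-4\delta n\ge F_{\eta_j}(h_0)-4\delta n\ge(\ell-16\delta)n.\qedhere
\]
\end{proof}

Combining Propositions \ref{prop:gauge} and \ref{prop:nogain} and letting $\eta\downarrow0$, we conclude that for uniformly delocalized $W$,
\begin{equation}\label{eq:lower}
\liminf_n\frac1n\E\log|\det X|^2\ge\ell.
\end{equation}

\subsection{Removing the large entries}
We cannot simply delete the rows of $W$ that contain large entries, because this would destroy unitarity. Instead we spread each such row over a block of new indices.

\begin{lemma}\label{lem:gadget}
Let $W$ be delocalized. There is a model $\widehat X=\widehat\alpha\widehat W+\widehat\beta$ of the form \eqref{eq:X}, with the same laws, in the same case \textup{(R)} or \textup{(S)}, and of size $n+o(n)$, such that:
\begin{enumerate}
\item $\widehat W$ is uniformly delocalized;
\item $X$ and $\widehat X$ can be coupled so that they share a principal submatrix of size $n-o(n)$;
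\item $\E\log|\det X|\ge\E\log|\det\widehat X|-o(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda=\frac1n\sum|W_{ij}|^4$ and $q=\lceil\lambda^{-1/4}\rceil$. Let $E$ be the set of rows of $W$ that contain an entry of modulus greater than $\lambda^{1/8}$. Then $|E|\le\lambda^{1/2}n$, so $q\to\infty$ and $q|E|=o(n)$.

For each $b\in E$, add $q-1$ new indices to each class. The index $b$ and its $k(q-1)$ new indices form the \emph{block} of $b$. Let $\Omega$ act, for each $b\in E$, as the $q\times q$ unitary Fourier matrix on the $q$ indices of the block that lie in the class of $b$. On all other indices let $\Omega$ be the identity. Define
\[
\widehat W=\Omega\,(W\oplus P)\,\Omega',
\]
where $P$ acts on the new indices, and $P$ and $\Omega'$ are as follows.
\begin{itemize}
\item If $k=1$, both $P$ and $\Omega'$ are identity matrices.
\item If $k=2$, then $\Omega'=\Omega^*$, and $P$ is a permutation of order two which, within each block, exchanges the new indices of the two classes.
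\end{itemize}
The matrix $\widehat W$ is unitary. If $k=2$ it interchanges the classes, and it is Hermitian when $W$ is. Each nonzero entry of $\widehat W$ is a single entry of $W\oplus P$ multiplied by entries of $\Omega$ and $\Omega'$. If that entry belongs to $P$ or to a row in $E$, then at least one of the factors is a Fourier entry. Thus $\max|\widehat W_{ij}|\le\max(\lambda^{1/8},q^{-1/2})$, which is (1). For (2), use the same variables $\zeta_i$ on $[n]\setminus E$.

To prove (3), consider
\[
\widehat X(\Omega')^{-1}=\widehat\alpha\,\Omega(W\oplus P)+\widehat\beta(\Omega')^{-1}.
\]
Its rows indexed by $[n]\setminus E$ are those of $X$, extended by zeros. The new columns of the block of $b$ are nonzero only in the rows of that block, where they form a matrix $G$ with one more row than columns. In the old columns, the rows of the block are $v\,e_b^*W+v'e_b^*$ for two column vectors $v,v'$. Here $v,v',G$ depend only on the random variables of the block. Laplace expansion along the new columns gives $|\det\widehat X|=|\det X'|$, where $X'$ is obtained from $X$ by replacing each $\zeta_b$, $b\in E$, with
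\[
\zeta_b'=\big(\det(v,G),\ \det(v',G)\big).
\]
The rows of $(v,G)$ and $(v',G)$ have norm at most $3M$. By Hadamard's inequality, both coordinates of $\zeta_b'$ have modulus at most $(3M)^{2q}$.

We now change $\zeta_b'$ back to an independent $\zeta_b$, one index at a time. With the other variables fixed, the determinant has the form $\alpha_bd+\beta_bd'$. We claim that
\begin{equation}\label{eq:onesite}
\E\log|\alpha_bd+\beta_bd'|\ge\log\max(|d|,|d'|)-C,
\end{equation}
with $C$ depending only on $M$ and $\varrho$. If $d'=0$, this follows from \eqref{eq:A}. Otherwise put $w=d/d'$. By \eqref{eq:A}, $\E\log^-|\beta_b+\alpha_bw|\le M/\varrho$. Moreover,
\[
\log^+|\beta_b+\alpha_bw|\ge\max\big(0,\ \log|w|-\log^-|\alpha_b|-\log(1+M)\big).
\]
Taking expectations proves \eqref{eq:onesite}. So each replacement lowers the expected log-determinant by at most $O(q)$, and the total loss is $O(q|E|)=o(n)$.
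\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
We have already seen that $\ell$ is finite. By Lemma \ref{lem:gadget}(2) and the interlacing of singular values, \eqref{eq:F0} passes from $\widehat X$ to $X$. By Lemma \ref{lem:gadget}(3), so does \eqref{eq:lower}. Changing one $\zeta_i$ changes one row of $X$, and hence changes $F_\eta(0)$ by a bounded amount. McDiarmid's inequality therefore gives $\frac1nF_\eta(0)\to\ell_\eta$ in $L^1$. The difference $F_\eta(0)-\log|\det X|^2$ is nonnegative, so
\[
\limsup_n\E\Big|\frac1n\log|\det X|^2-\ell_\eta\Big|\le\ell_\eta-\ell.
\]
Let $\eta\downarrow0$.
\end{proof}

\section{Proof of the main theorems}

For both matrices and operators, we use the identity
\[
\begin{pmatrix}y_1&-y_2\\y_3&1\end{pmatrix}=\begin{pmatrix}1&-y_2\\0&1\end{pmatrix}\begin{pmatrix}y_1+y_2y_3&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y_3&1\end{pmatrix}.
\]
The outer factors have determinant one, in the ordinary sense and in the sense of Fuglede and Kadison. Suppose that $k=2$ and that $X$ has the form on the left with $y_1+y_2y_3=Y-z$. Then $\det X=\det(Y-z)$ and $2\log\Delta(x)=\log\Delta(y-z)$, where $y$ is the limit of $Y$ in the Haar case. By Theorem \ref{thm:det} and Lemma \ref{lem:girko}, it remains only to find such an $X$ and to check \eqref{eq:A} for almost every $z$.

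\begin{proof}[Proof of Theorem \ref{thm:sum}]
(1) For $Y=A+UBU^*$ and $Y=AUBU^*$ we take, respectively,
\[
X=\begin{pmatrix}A-z&-U\\BU^*&I\end{pmatrix}\qquad\text{and}\qquad X=\begin{pmatrix}-zI&-AU\\BU^*&I\end{pmatrix}.
\]
We are in case (S). On the first class $\zeta_i$ is $(-1,A_{ii}-z)$ or $(-A_{ii},-z)$, and on the second class it is $(B_{ii},1)$.

A random variable $\xi$ with a H\"older law satisfies $\sup_w\E|\xi-w|^{-\varrho}<\infty$ for small $\varrho$. This gives $\E\log^-|\xi|<\infty$, and also \eqref{eq:A} for the pair $(-1,A_{ii}-z)$. The other pairs have the form $(\xi,c)$ with $c$ a constant, which is nonzero if $z\ne0$. For small $|w|$ we have $|c+\xi w|\ge|c|/2$. For the remaining $w$ we write $|c+\xi w|=|w|\,|\xi+c/w|$. Thus \eqref{eq:A} holds for all $z\ne0$.

In the Haar case the limits of $A$ and $UBU^*$ are $*$-free, so $y$ is $a+b$ or $ab$, respectively.

(2) After subtracting constants we may assume that $\tau(a)=\tau(b)=0$. Write $\tr=\frac1N\Tr$ and $\widetilde B=UBU^*$. Since $\widetilde B_{ii}=\sum_j|U_{ij}|^2B_{jj}$,
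\[
\E\tr(A\widetilde BA\widetilde B)=\tau(a^2)\,\frac1N\sum_i\E\widetilde B_{ii}^2=\tau(a^2)\tau(b^2)\,\frac1N\sum_{i,j}|U_{ij}|^4.
\]
Every other term in $\E\tr(A+\widetilde B)^4$ equals its free counterpart, and $\tau(abab)=0$. Therefore
\[
\E\int w^4\,d\mu_{A+UBU^*}(w)-\int w^4\,d\mu_{a+b}(w)=2\tau(a^2)\tau(b^2)\,\frac1N\sum_{i,j}|U_{ij}|^4.
\]
The measures have uniformly bounded supports, so the left side tends to zero. This proves \eqref{eq:deloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
For the deformed model we take $k=2$ and
\[
X=\begin{pmatrix}A-z&-\Theta_1U\\\Sigma\Theta_2V^*&I\end{pmatrix}.
\]
For the undeformed model we take $k=1$ and $X=\Sigma\Theta_1U-z$. Both are in case (R), and $\E\log^-|\alpha_i|<\infty$ by the assumption on $\nu_\Sigma$. The integral $\int_0^{2\pi}|1+e^{it}w|^{-1/2}\,dt$ is bounded uniformly in $w$. By rotation invariance,
\[
\E|\beta_i+\alpha_iw|^{-1/2}\le C\,\E|\beta_i|^{-1/2}.
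\]
Here $\beta_i$ is $A_{ii}-z$, $1$ or $-z$, so the right side is finite for almost every $z$ by Fubini's theorem. Thus \eqref{eq:A} holds for almost every $z$.

In the Haar case the phases can be absorbed into $U$ and $V$. The limits in $*$-distribution are then $a+T$ and $T$, respectively.
\end{proof}

\section{Examples: the assumptions on $\Sigma$}\label{sec:ex}

In both examples $U$ is uniformly delocalized and $\Theta$ is a phase matrix.

\subsection{The singular values cannot be deterministic}
Let $N=2qL$ with $q,L\to\infty$. Index the coordinates by $(p,\pm,j)$, where $p\in[L]$ and $j\in[q]$. Let $\mathcal F$ act, for each $p$, as the Fourier matrix on the $2q$ coordinates with that value of $p$. Let $P$ be the permutation matrix given by
\begin{align*}
(p,+,j)&\mapsto(p+1,+,j)\quad(p<L),&(L,+,j)&\mapsto(L,-,j),\\
(p,-,j)&\mapsto(p-1,-,j)\quad(p>1),&(1,-,j)&\mapsto(1,+,j).
\end{align*}
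The entries of $U=P\mathcal F$ have modulus at most $(2q)^{-1/2}$. Put $h_{(p,\pm,j)}=p\log2$. Then $e^hUe^{-h}=\Sigma U$, where $\Sigma$ is diagonal with $q(L-1)$ entries equal to $2$, as many equal to $1/2$, and the rest equal to $1$. Hence
\[
\Sigma\Theta U=e^h(\Theta U)e^{-h},
\]
and all eigenvalues of $\Sigma\Theta U$ lie on the unit circle.

On the other hand, $\mu_\Sigma\to\frac12(\delta_2+\delta_{1/2})$. By \cite{HL}, the corresponding Brown measure fills the annulus $\sqrt{8/17}\le|z|\le\sqrt{17/8}$. Theorem \ref{thm:ring} shows that for the same $U$, the eigenvalues do fill this annulus when the entries of $\Sigma$ are drawn independently from $\frac12(\delta_2+\delta_{1/2})$.

\subsection{The logarithmic moment cannot be dropped}
Let $N=qL$ with $q\to\infty$ and $L2^{-q}\to\infty$. Split the coordinates into $L$ blocks of size $q$, arranged in a cycle, and let $U$ map each block to the next by the Fourier matrix. Let $\Sigma$ have law $\frac12(\delta_0+\delta_1)$. With probability tending to one, $\Sigma$ vanishes on an entire block, and then $(\Sigma\Theta U)^L=0$. The eigenvalue distribution therefore converges to $\delta_0$, whereas $\mu_T(\{0\})=1/2$ by \cite{HL}. An atom at zero is also an obstruction for variance profiles, as shown in \cite{HS}.

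\end{document}
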